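\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title[Stanley's conjecture for large matroids]{Stanley's $h$-vector conjecture for\\ large matroids of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of a matroid is a pure $O$-sequence. This is known in rank at most four. We prove that in every rank $k$ the conjecture holds for all but finitely many $3$-connected matroids. More generally, it holds for all but finitely many matroids without loops or coloops whose series classes have at most $k/2+1$ elements. In ranks five and six no condition on series classes is needed. We also prove the conjecture for every series extension of an arbitrary matroid in which the lengths grow sufficiently fast.
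\end{abstract}

\maketitle

\section{Introduction}
One of the most concrete ways to explain inequalities among the terms of a combinatorial sequence is to show that it counts, degree by degree, a set of monomials closed under division. Such a sequence is called an \emph{$O$-sequence}. It is \emph{pure} if the maximal monomials can all be taken to have the same degree. Schweitzer and Vecchi \cite{SV26} recently found a model of this kind for Chow polynomials. By decomposing the Feichtner--Yuzvinsky monomials into products of chains, they proved that the $g$-vector of the Chow polynomial of a ranked poset, and in particular of a matroid, is a pure $O$-sequence.

The best-known problem of this type concerns another invariant of matroids. Stanley \cite{Sta77} conjectured that \emph{the $h$-vector of the independence complex of any matroid is a pure $O$-sequence}. The conjecture has been proved in rank three \cite{HSZ13,DKK12} and in rank four \cite{KS15}. In higher rank it is known for particular classes, among them cographic \cite{Mer01}, lattice path \cite{Sch10}, cotransversal \cite{Oh13} and paving matroids \cite{MNRV12}, truncations \cite{CKV14} and positroids \cite{HLO23}. Klee and Samper \cite{KS15} formulated a stronger conjecture and reduced it to a finite verification in each rank, which they carried out up to rank four.

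Loops and coloops do not affect the nonzero part of the $h$-vector, so we may exclude them. Our first main result holds in every rank.

\begin{theorem}\label{thm:main1}
For every $k\geq 1$ there is an integer $n(k)$ with the following property. Let $M$ be a matroid of rank $k$ without loops or coloops, whose series classes have at most $k/2+1$ elements. If $M$ has at least $n(k)$ elements, then its $h$-vector is a pure $O$-sequence.
\end{theorem}

The condition on series classes is automatic when there are no cocircuits of size two. This gives the following consequence.

\begin{corollary}\label{cor:3conn}
In each rank, all but finitely many $3$-connected matroids satisfy Stanley's conjecture. The same holds for the graphic matroids of loopless $3$-edge-connected multigraphs on a given number of vertices.
\end{corollary}

In the first two open ranks we remove the condition altogether.

\begin{corollary}\label{cor:low}
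All but finitely many matroids of rank five or six without loops or coloops satisfy Stanley's conjecture.
\end{corollary}

Large matroids of fixed rank need not have simple $h$-vectors. For instance, the $h$-polynomial of $U_{1,n+1}\oplus N$ is $(1+nt)h_N(t)$, where $N$ is an arbitrary matroid for which the conjecture may well be unknown. Our proof avoids realizing $h_N$. We show that the top part of the $h$-vector of a large matroid is close to a large multiple of some $h_N$. We then show that $h_N$ is an \emph{interior} point of a cone generated by pieces that can be added to an order ideal independently of one another. Being interior leaves enough room to correct all lower-order terms exactly. The proof does not give an explicit value of $n(k)$, and it does not settle the full conjecture.

Our second main result treats matroids at the opposite extreme, where the series classes are very long.

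\begin{theorem}\label{thm:main2}
Let $M$ be any matroid on $\{e_1,\ldots,e_n\}$, and let $m_1,\ldots,m_n$ be positive integers with $m_i\geq m_{i+1}+\cdots+m_n$ for all $i$. The matroid obtained by replacing each $e_i$ with $m_i$ elements in series satisfies Stanley's conjecture.
\end{theorem}

In particular, every graph has a subdivision whose graphic matroid satisfies the conjecture.

Section~\ref{sec:background} collects what we need about $O$-sequences and matroids. Section~\ref{sec:cone} introduces the cone and locates matroids in its interior, and Section~\ref{sec:construction} turns interior points into pure order ideals. Section~\ref{sec:low} deals with the initial entries of the $h$-vector. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Sections~\ref{sec:main1} and~\ref{sec:main2}. Section~\ref{sec:long} discusses the excluded matroids and proves Corollary~\ref{cor:low}.

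\section{Background}\label{sec:background}

\subsection{Monomial order ideals and (pure) $O$-sequences}
A \emph{monomial order ideal}, or just \emph{order ideal}, is a finite nonempty set of monomials closed under taking divisors. It is \emph{pure} if all its maximal monomials have the same degree. A sequence is a \emph{(pure) $O$-sequence} if its $i$th term is the number of monomials of degree $i$ in some (pure) order ideal. Trailing zeros are allowed. We say that a power series $\sum a_it^i$ is an \emph{$O$-sequence through degree $j$} if $(a_0,\ldots,a_j)$ is an $O$-sequence.

Order the monomials of a given degree in $y_1,y_2,\ldots$ colexicographically. Thus, of two monomials, the first is the one with the smaller exponent at the last variable in which they differ. For every $n$, the monomials in $y_1,\ldots,y_n$ form an initial segment. If $a=\binom{n_i}{i}+\cdots+\binom{n_s}{s}$ with $n_i>\cdots>n_s\geq s\geq1$, set $a^{\langle i\rangle}=\binom{n_i+1}{i+1}+\cdots+\binom{n_s+1}{s+1}$. Also set $0^{\langle i\rangle}=0$.

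\begin{theorem}[\cite{Mac27}, see also \cite{Sta78}]\label{thm:macaulay}
For nonnegative integers $a_0=1,a_1,\ldots,a_j$ the following are equivalent:
\begin{itemize}
\item $(a_0,\ldots,a_j)$ is an $O$-sequence;
\item the first $a_i$ monomials of degree $i$, for $0\leq i\leq j$, together form an order ideal;
\item $a_{i+1}\leq a_i^{\langle i\rangle}$ for $1\leq i<j$.
\end{itemize}
\end{theorem}

Note that $a^{\langle i\rangle}/a\to\infty$ as $a\to\infty$, for each fixed $i\geq1$.

\subsection{Matroid $h$-vectors}
We follow the terminology of \cite{Oxl11}. Let $M$ be a matroid of rank $k$, and let $f_i(M)$ be its number of independent sets of size $i$. Its $h$-vector $(h_0,\ldots,h_k)$ is defined by
\[
h_M(t)=\sum_{i}h_it^i=\sum_i f_i(M)\,t^i(1-t)^{k-i}.
\]
The series $H_M(t)=h_M(t)/(1-t)^k$ counts by degree the monomials whose support is independent in $M$. Deleting a loop or a coloop does not change $h_M$, and for any other element $e$ we have $h_M=h_{M\setminus e}+t\,h_{M/e}$.

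Suppose that $M$ has no coloops. Its \emph{series classes} are the parallel classes of the dual matroid. The cocircuits of a contraction $M/F$ are the cocircuits of $M$ disjoint from $F$. Hence $M/F$ has no coloops, and each of its series classes is contained in one of $M$.

\begin{lemma}\label{lem:series}
Let $M$ have rank $k$ and no coloops, and let $C$ be a series class of size $\sigma$. Then $M\setminus C$ has rank $k-\sigma+1$ and no coloops. If $C$ is not a circuit, then $M/C$ has rank $k-\sigma$ and
\begin{equation}\label{eq:series}
h_M=(1+t+\cdots+t^{\sigma-1})\,h_{M\setminus C}+t^\sigma h_{M/C}.
\end{equation}
If $C$ is a circuit, then $M/C=M\setminus C$, and \eqref{eq:series} holds without its last term.
\end{lemma}
\begin{proof}
Contracting a whole parallel class of the dual lowers its rank by one and creates no loops, which gives the first assertion. Every circuit meeting $C$ contains $C$. So either $C$ is independent, or it is both a circuit and a connected component. Now apply deletion--contraction to the elements of $C$ in turn. Deleting one of them makes the remaining ones coloops, so each deletion contributes $h_{M\setminus C}$. If $C$ is a circuit, its last element is a loop once the others are contracted.
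\end{proof}

\subsection{Products of chains}
It will be convenient to read $h$-vectors from the top. For a matroid $M$ of rank $k$ without coloops, set
\[
P_M(u)=u^kh_M(1/u).
\]
This polynomial is monic of degree $k$. Write $[l]=1+u+\cdots+u^{l-1}$. A \emph{box} is a product $[l_1]\cdots[l_q]$ with $q\geq0$ and all $l_i\geq2$, that is, the rank generating function of a product of chains. The factors $[l_i]$ are its \emph{sides}. Equation \eqref{eq:series} becomes
\begin{equation}\label{eq:reversed}
P_M=[\sigma]\,P_{M\setminus C}+P_{M/C},
\end{equation}
again without the last term if $C$ is a circuit. Induction gives the following statement, which is the numerical form of Chari's ear decomposition.

\begin{proposition}[\cite{Cha97}]\label{prop:chari}
If $M$ has rank $k$ and no coloops, then $P_M$ is a sum of boxes. One of them has degree $k$ and the others have smaller degree.
\end{proposition}

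\section{The cone of patterns}\label{sec:cone}
In this section and the next we fix integers $1\leq j\leq k$ and put $D=k-j$. Let $V_e$ be the space of real polynomials in $u$ of degree at most $e$. We use two kinds of variables, $x_1,\ldots,x_k$ and $y_1,y_2,\ldots$.

\begin{definition}
A \emph{pattern} is a pair $\tau=(\mu,J)$, where $J\geq j$ is an integer and $\mu$ is a monomial of degree $k$ involving at least $J$ of the $y$-variables. A divisor of $\mu$ is \emph{private} if it involves at least $J$ of the $y$-variables. We set
\[
X_\tau=\sum_{v\text{ private}}u^{k-\deg v}\in V_D.
\]
\end{definition}

Let $\cT$ be the following finite set of patterns.
\begin{enumerate}
\item[(I)] For each box $B=[l_1]\cdots[l_q]$ of degree at most $D$, take $J=k-\deg B$ and
\[
\mu=y_1\cdots y_J\,x_1^{l_1-1}\cdots x_q^{l_q-1}.
\]
Then $X_\tau=B$.
\item[(II)] For each such box and each choice of a side, say $B=B'\cdot[l_q]$, take the same $J$ and replace $x_q$ by $y_{J+1}$ in $\mu$. A private divisor either involves all of $y_1,\ldots,y_J$, or it involves $y_{J+1}$ and all but one of them. Therefore
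\begin{equation}\label{eq:II}
X_\tau=B'\cdot\big([l_q]+Ju[l_q-1]\big)=(J+1)B-JB'.
\end{equation}
\item[(III)] For $0\leq e\leq D$, take $J=k-e$ and $\mu=y_1\cdots y_k$. Then $X_\tau$ equals $T_e=\sum_{i=0}^e\binom ki u^i$.
\end{enumerate}
Let $\cK\subset V_D$ be the convex cone generated by the $X_\tau$ with $\tau\in\cT$.

\begin{theorem}\label{thm:interior}
Let $N$ be a matroid of rank $D$ without coloops, whose series classes have at most $k/2+1$ elements. Then $P_N$ lies in the interior of $\cK$ in $V_D$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:chari} we have $P_N\in\cK$. Let $\Phi$ be the smallest face of $\cK$ containing $P_N$, and let $W$ be its linear span. We must show that $W=V_D$. We use two properties of faces: $\Phi=\cK\cap W$, and if a positive combination of elements of $\cK$ lies in $\Phi$, then each of them does. We begin with three observations.

\smallskip
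(a) \emph{If a box lies in $\Phi$, then so does the product of any subset of its sides.}

Indeed, \eqref{eq:II} reads $(J+1)B=X_\tau+JB'$, so sides may be removed one at a time. In particular $1\in\Phi$. Let $e$ be the largest integer with $V_e\subseteq W$. Then $W$ contains no polynomial of degree exactly $e+1$.

\smallskip
(b) \emph{If $[l]\in\Phi$ and $l\leq k/2+1$, then $l-1\leq e$.}

We have
\[
[l]=\binom{k}{l-1}^{-1}T_{l-1}+\sum_{i=0}^{l-2}\left(\binom ki^{-1}-\binom k{i+1}^{-1}\right)T_i.
\]
All the coefficients are positive because $l-1\leq k/2$. Hence $T_0,\ldots,T_{l-1}\in\Phi$, and these polynomials span $V_{l-1}$.

\smallskip
(c) \emph{If a box lies in $\Phi$ and all its sides have degree at most $e$, then the box has degree at most $e$.}

Suppose not. Among the counterexamples with the fewest sides, choose one whose shortest side $[l']$ is as short as possible. It has at least two sides, so we may write it as $B=B''[l][l']$. By (a) and minimality, $B''[l]$ and $B''[l']$ have degree at most $e$. The identity
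\[
[l+1][l'-1]=[l][l']-[l]+[l'-1]
\]
then shows that $\widetilde B=B''[l+1][l'-1]$ lies in $W$. It is a box of the same degree as $B$, so it lies in $\Phi$. By (a), so does $B''[l+1]$. This last box has degree at most $e+1$, hence at most $e$. Thus $\widetilde B$ is again a counterexample. It has fewer sides than $B$ if $l'=2$, and a shorter shortest side otherwise. This contradiction proves (c).

\smallskip
Now let $N'$ be any contraction of $N$ with $P_{N'}\in\Phi$, and let $D'$ be its rank. We show that $D'\leq e$ by induction on the size of $N'$. The case $N'=N$ then proves the theorem.

If $N'$ is empty there is nothing to show. Otherwise choose a series class $C$ of $N'$, of size $\sigma\leq k/2+1$. Let $B'$ be the box of degree $D'-\sigma+1$ in a decomposition of $P_{N'\setminus C}$ into boxes. By \eqref{eq:reversed} the box $[\sigma]B'$ lies in $\Phi$, and by (a) so do $B'$ and $[\sigma]$. We claim that
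\begin{equation}\label{eq:step}
D'-\sigma+1\leq e.
\end{equation}
If $C$ is not a circuit, then \eqref{eq:reversed} gives $P_{N'/C}\in\Phi$. Induction gives $V_{D'-\sigma}\subseteq W$, and \eqref{eq:step} follows because $B'\in W$. If $C$ is a circuit, then \eqref{eq:reversed} and (a) put every box of the decomposition of $P_{N'\setminus C}$ in $\Phi$. Hence $P_{N'/C}=P_{N'\setminus C}\in\Phi$, and \eqref{eq:step} follows by induction.

By \eqref{eq:step} and (b), every side of $[\sigma]B'$ has degree at most $e$. Since this box has degree $D'$, observation (c) gives $D'\leq e$.
\end{proof}

\section{Constructing pure order ideals}\label{sec:construction}
We now place many copies of each pattern so that their private divisors are disjoint and their other divisors are few. For this we need the standard greedy bound for packings.

\begin{lemma}\label{lem:packing}
Let $J\leq p\leq k$, and let $Y$ be a set with at least $p$ elements. There is a family of at least $4^{-k}\binom{|Y|}{J}$ subsets of $Y$ of size $p$, any two of which share fewer than $J$ elements.
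\end{lemma}
\begin{proof}
A given $p$-subset shares at least $J$ elements with at most $\binom pJ\binom{|Y|-J}{p-J}$ of the $p$-subsets. A maximal family therefore has at least $\binom{|Y|}{J}/\binom pJ^2$ members.
\end{proof}

Asymptotic notation for polynomials is understood coefficientwise.

\begin{theorem}\label{thm:realization}
Let $P$ be a sum of boxes that is monic of degree $D$ and lies in the interior of $\cK$. Let $h^{(1)},h^{(2)},\ldots$ be integer polynomials of degree at most $k$, and let $c_\nu\to\infty$. Assume that
\begin{enumerate}
\item[(i)] $u^kh^{(\nu)}(1/u)=c_\nu P(u)+o(c_\nu)$, and
\item[(ii)] $(1-t)^kh^{(\nu)}(t)$ is an $O$-sequence through degree $j$ for all large $\nu$.
\end{enumerate}
Then the coefficients of $h^{(\nu)}$ form a pure $O$-sequence for all large $\nu$.
\end{theorem}
\begin{proof}
We write $h=h^{(\nu)}$ and $c=c_\nu$, and take $\nu$ large throughout.

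\smallskip
\emph{Step 1: the degrees up to $j$.} Let $g_i$ be the coefficient of $t^i$ in $(1-t)^kh(t)$. By (i) we have $g_i=o(c)$ for $i<j$, and $g_j=c+o(c)$. Let $G$ consist of the first $g_i$ monomials of degree $i$ in the $y$-variables, for $0\leq i\leq j$. By (ii) and Theorem~\ref{thm:macaulay}, this is an order ideal. Let $n$ be the largest integer with $\binom{n+j-1}{j}\leq g_j$. Then $n^j/j!=c+o(c)$, and $G$ contains every monomial of degree at most $j$ in $y_1,\ldots,y_n$. Set
\[
A=\{wv:\ w\in G,\ v\text{ a monomial in }x_1,\ldots,x_k,\ \deg wv\leq j\}.
\]
This order ideal has exactly $h_i$ monomials of degree $i$, for each $i\leq j$. We will construct a pure order ideal that agrees with $A$ in these degrees.

\smallskip
\emph{Step 2: proportions.} Since $P$ is an interior point of $\cK$, we can write
\[
P=\sum_{\tau\in\cT}\alpha_\tau X_\tau\qquad\text{with all }\alpha_\tau>0.
\]
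We also know that $P$ is a sum of boxes. Taking a convex combination of the two expressions, we may assume that $\alpha_\tau<(8|\cT|)^{-k}$ for every $\tau$ of type (II) or (III). These numbers do not depend on $\nu$.

Call a pattern \emph{free} if it has type (I) and $J=j$. For each pattern $\tau=(\mu,J)\in\cT$ that is not free, choose a set $Y_\tau\subseteq\{y_1,\ldots,y_n\}$ with
\[
|Y_\tau|=\begin{cases}\lfloor n/(2|\cT|)\rfloor&\text{if }J=j,\\[2pt] \lceil Lc^{1/J}\rceil&\text{if }J>j.\end{cases}
\]
Here $L$ is a constant such that $4^{-k}L^J/J!>\alpha_\tau$ for all $\tau$. The sets of the second kind have size $o(n)$, so the $Y_\tau$ can be taken pairwise disjoint.

Apply Lemma~\ref{lem:packing} to $Y_\tau$, with $p$ the number of $y$-variables in $\mu$, and call the resulting subsets the \emph{blocks} of $\tau$. If $J=j$, there are at least $(8|\cT|)^{-k}c-o(c)$ blocks. If $J>j$, there are at least $4^{-k}L^Jc/J!-o(c)$. So there is a constant $\varepsilon>0$ such that every non-free $\tau$ has at least $(\alpha_\tau+\varepsilon)c$ blocks.

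\smallskip
\emph{Step 3: the shared divisors.} Let $S$ be the set of monomials $wv$ of degree at most $k$, where $v$ is a monomial in the $x$-variables and $w$ is
\begin{itemize}
\item either an element of $G$ of degree less than $j$,
\item or a monomial in fewer than $J$ of the variables in $Y_\tau$, for some non-free $\tau=(\mu,J)$.
\end{itemize}
This is an order ideal. It is pure of degree $k$, since any of its monomials can be completed by a power of $x_1$. As $|Y_\tau|^{J-1}=O(c^{1-1/J})$ and $g_i=o(c)$ for $i<j$, we have $|S|=o(c)$.

\smallskip
\emph{Step 4: exact multiplicities.} Let $s_i$ be the number of monomials of degree $i$ in $S$, and put
\[
Q=\sum_{i=j}^k(h_i-s_i)u^{k-i}=cP+o(c).
\]
The polynomial $Q-\sum_\tau\lfloor\alpha_\tau c\rfloor X_\tau$ has integer coefficients of size $o(c)$. The boxes $[1],[2],\ldots,[D+1]$ occur among the $X_\tau$, and they form a basis of the lattice of integer polynomials in $V_D$. Hence there are integers $n_\tau=\alpha_\tau c+o(c)$ such that
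\begin{equation}\label{eq:exact}
Q=\sum_{\tau\in\cT}n_\tau X_\tau.
\end{equation}
For large $\nu$ all the $n_\tau$ are positive, and every non-free $\tau$ has at least $n_\tau$ blocks.

\smallskip
\emph{Step 5: the non-free patterns.} For each non-free $\tau=(\mu,J)$ choose $n_\tau$ of its blocks. For each chosen block, form a copy of $\mu$ by renaming its $y$-variables as the variables of the block. Let $\cO_1$ be the order ideal generated by $S$ and all these copies. It is pure of degree $k$.

The non-private divisors of a copy lie in $S$. Its private divisors do not, because they involve at least $J\geq j$ variables of $Y_\tau$ and the sets $Y_\tau$ are disjoint. Two different copies have no private divisor in common, since their blocks either lie in disjoint sets $Y_\tau$ or share fewer than $J$ variables. Thus each copy contributes exactly $X_\tau$ to the count of $\cO_1\setminus S$, where a monomial of degree $i$ is counted as $u^{k-i}$. Moreover, all monomials of $\cO_1$ of degree at most $j$ lie in $A$, because $Y_\tau\subseteq\{y_1,\ldots,y_n\}$.

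\smallskip
\emph{Step 6: the free patterns.} Every monomial of $A\setminus S$ is an element of $G$ of degree $j$. The polynomial of a free pattern is monic of degree $D$. So comparing coefficients of $u^D$ in \eqref{eq:exact} gives
\[
|A\setminus\cO_1|=\sum_{\tau\text{ free}}n_\tau.
\]
Assign a free pattern to each $w\in A\setminus\cO_1$, using each $\tau$ exactly $n_\tau$ times. If $w$ receives the box $[l_1]\cdots[l_q]$, adjoin to $\cO_1$ all divisors of $wx_1^{l_1-1}\cdots x_q^{l_q-1}$, which has degree $k$. The divisors that are not multiples of $w$ already lie in $S$. Those that are multiples of $w$ are new, are different for different $w$, and are counted by the box.

The resulting order ideal is pure of degree $k$ and agrees with $A$ in degrees at most $j$. By \eqref{eq:exact}, it also has $h_i$ monomials of degree $i$ for $j\leq i\leq k$.
\end{proof}

\section{Iterated differences of matroid $h$-vectors}\label{sec:low}
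The first difference of a matroid $h$-vector is an $O$-sequence up to the middle degree \cite{HS02,Swa03}. Hypothesis (ii) of Theorem~\ref{thm:realization} asks for many differences, and possibly beyond the middle. We prove that it holds when there are many disjoint independent sets. Call a matroid \emph{$(j,q)$-rich} if it has $q$ pairwise disjoint independent sets of size $j$. By convention, every matroid is $(0,q)$-rich.

\begin{lemma}\label{lem:growth}
Let $M$ be $(j,q)$-rich. Let $\cU$ be a family of independent sets of $M$ that is closed under passing to independent supersets, and let $a_i$ be the number of its members of size $i$. Then
\[
a_{i+1}\geq (q/j)\,a_i\qquad\text{for }0\leq i<j.
\]
If $q$ is sufficiently large in terms of $j$ and $d$, then for $i\leq j$ the coefficient of $t^i$ in $\sum_l a_lt^l(1-t)^{d-l}$ lies between $a_i/2$ and $2a_i$.
\end{lemma}
\begin{proof}
An independent set of size $i<j$ can be augmented by an element from each of the $q$ disjoint sets. Double counting gives $(i+1)a_{i+1}\geq qa_i$. The coefficient in question equals $a_i$ plus a linear combination of $a_0,\ldots,a_{i-1}$ with coefficients bounded in terms of $j$ and $d$. So the second assertion follows from the first.
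\end{proof}

\begin{proposition}\label{prop:differences}
For all $j,d\geq0$ there is an integer $q(j,d)$ such that, for every $(j,q(j,d))$-rich matroid $M$, the series $(1-t)^dH_M(t)$ is an $O$-sequence through degree $j$.
\end{proposition}
\begin{proof}
We use induction on $j$. For $j\leq1$ only nonnegativity is needed, and it follows from Lemma~\ref{lem:growth}. Let $j\geq2$. Choose $q'\geq j$ large enough for Lemma~\ref{lem:growth} with all $j'\leq j$, and for the present proposition with all $j'<j$. Let $M$ be $(j,q)$-rich on the ground set $E$, with $q$ much larger than $q'$.

\smallskip
\emph{A good restriction.} We first find $R\subseteq E$ such that $M|R$ is $(j,q')$-rich and $(1-t)^dH_{M|R}$ is an $O$-sequence through degree $j$.

Let $U\subseteq E$ be maximal with the property that all its subsets of size at most $j$ are independent, and put $b=\max(q'j,d)$. If $|U|\geq b$ we take $R=U$, since $H_{M|U}$ agrees with $(1-t)^{-|U|}$ through degree $j$.

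Suppose that $|U|<b$. By maximality, every element of $E$ lies in the closure of at most $j-1$ elements of $U$. Hence some set $X$ of rank at most $j-1$ consists of at least $q/2^b$ non-loops. Let $Z$ be a union of $q'$ disjoint independent sets of size $j$, and take $R=X\cup Z$. Every independent subset of $R$ of size $j$ meets $Z$. Together with Lemma~\ref{lem:growth}, this gives
\[
f_j(M|R)\leq q'j\,f_{j-1}(M|R),\qquad f_{j-1}(M|R)\geq f_1(M|R)\geq q/2^b.
\]
By the same lemma, the coefficients $g_i$ of $(1-t)^dH_{M|R}$ satisfy
\[
0\leq g_j\leq4q'j\,g_{j-1},\qquad g_{j-1}\geq q/2^{b+1}.
\]
For $q$ large in terms of $j,d,q'$, it follows that $g_j\leq g_{j-1}^{\langle j-1\rangle}$. The remaining inequalities of Theorem~\ref{thm:macaulay} hold by induction.

\smallskip
\emph{The other elements.} We sort monomials by their part outside $R$, much as Klee and Samper \cite{KS15} sort bases by their part outside a fixed basis. For an independent set $I\subseteq E\setminus R$, put $M_I=(M/I)|R$ and $g^I=(1-t)^dH_{M_I}$. Then
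\begin{equation}\label{eq:sort}
(1-t)^dH_M=\sum_m t^{\deg m}g^{\operatorname{supp}m},
\end{equation}
where $m$ ranges over the monomials on $E\setminus R$ with independent support.

Let $|I|\leq j$. The matroid $M_I$ is $(j-|I|,q')$-rich. Therefore $g^I$ is an $O$-sequence through degree $j-|I|$, by the choice of $R$ if $I$ is empty and by induction otherwise. If $I\subseteq I'$, the independent sets of $M_{I'}$ form a subcomplex of those of $M_I$. Applying Lemma~\ref{lem:growth} to the complement of this subcomplex shows that
\begin{equation}\label{eq:monotone}
g^{I'}_i\leq g^I_i\qquad\text{for }i\leq j-|I|.
\end{equation}

Take new variables $y_1,y_2,\ldots$. Consider the products $mv$ of degree at most $j$, where $m$ is as in \eqref{eq:sort} and $v$ is among the first $g_i^{\operatorname{supp}m}$ monomials of degree $i$ in the new variables, for some $i$. This set is closed under replacing $v$ by a divisor, by Theorem~\ref{thm:macaulay}. It is closed under replacing $m$ by a divisor, by \eqref{eq:monotone}. So it is an order ideal, and by \eqref{eq:sort} it has the required number of monomials in each degree up to $j$.
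\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}
\begin{proof}[Proof of Theorem \ref{thm:main1} and of Corollary \ref{cor:3conn}]
Suppose that the theorem fails in rank $k$. Then there are matroids $M_\nu$ on ground sets $E_\nu$, with $|E_\nu|\to\infty$, that satisfy its hypotheses and whose $h$-vectors are not pure $O$-sequences.

Let $j\leq k$ be the least integer such that, along some subsequence, there are sets $F_\nu\subseteq E_\nu$ of rank at most $j$ with $|E_\nu\setminus F_\nu|$ bounded. We pass to this subsequence. Since there are no loops, $j\geq1$.

For each fixed $q$, the matroid $M_\nu|F_\nu$ is $(j,q)$-rich for all large $\nu$. Otherwise, for infinitely many $\nu$ a maximal family of disjoint independent $j$-subsets of $F_\nu$ would have fewer than $q$ members. Removing them from $F_\nu$ would leave sets of rank less than $j$ with bounded complements, against the choice of $j$. In particular, we may assume that every $F_\nu$ has rank exactly $j$.

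The contractions $M_\nu/F_\nu$ have bounded size. After passing to a further subsequence, they are all isomorphic to a single, possibly empty, matroid $N$. It has rank $D=k-j$ and no coloops, and its series classes have at most $k/2+1$ elements. By Proposition~\ref{prop:chari} and Theorem~\ref{thm:interior}, the monic polynomial $P_N$ is a sum of boxes and lies in the interior of $\cK$.

Put $c_\nu=f_j(M_\nu|F_\nu)$. Lemma~\ref{lem:growth} shows that $c_\nu\to\infty$ and that $f_i(M_\nu|F_\nu)=o(c_\nu)$ for $i<j$. Since $|E_\nu\setminus F_\nu|$ is bounded, only $o(c_\nu)$ independent sets of $M_\nu$ meet $F_\nu$ in fewer than $j$ elements. The remaining ones are exactly the unions of a basis of $F_\nu$ with an independent set of $M_\nu/F_\nu$. Hence
\[
h_{M_\nu}(t)=c_\nu t^jh_N(t)+o(c_\nu),\qquad\text{that is,}\qquad P_{M_\nu}=c_\nu P_N+o(c_\nu).
\]
This is hypothesis (i) of Theorem~\ref{thm:realization}. Hypothesis (ii) follows from Proposition~\ref{prop:differences} with $d=2k$, because $(1-t)^kh_{M_\nu}=(1-t)^{2k}H_{M_\nu}$. So the $h$-vector of $M_\nu$ is a pure $O$-sequence for large $\nu$, a contradiction.

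A $3$-connected matroid with at least four elements has no loops and no cocircuits of size at most two. The same is true of the graphic matroid of a loopless $3$-edge-connected multigraph. This proves the corollary.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}
Here the order ideal is given by an explicit recursion. It is convenient to work with dual matroids.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $K$ be any matroid of rank $r$ on a subset of $\{e_1,\ldots,e_n\}$. Give $e_i$ the weight $m_i$. Write $m(C)$ for the weight of a set $C$, and $m(K)$ for the total weight of the non-loops of $K$. We define a set $\cO(K)$ of monomials in $x_1,\ldots,x_r$, which does not depend on the loops of $K$.

If $r=0$, let $\cO(K)=\{1\}$. Otherwise let $C=C_K$ be the parallel class of the first non-loop of $K$, and set
\begin{equation}\label{eq:layers}
\cO(K)=\{x_r^av:\ 0\leq a<m(C),\ v\in\cO(K/C)\}\ \cup\ x_r^{m(C)}\,\cO(K\setminus C).
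\end{equation}
The second part is omitted if $K\setminus C$ has rank less than $r$.

By Lemma~\ref{lem:series}, the set $\cO(K)$ is counted by the $h$-vector of the dual of the matroid obtained from $K$ by replacing each $e_i$ with $m_i$ parallel copies. By induction, every monomial of $\cO(K)$ divides one of degree $m(K)-r$ in $\cO(K)$. It therefore suffices to show that $\cO(K)$ is always an order ideal, and then to take $K=M^*$. We prove the following two statements together by induction on $r$.
\begin{enumerate}
\item[(A$_r$)] If $K^+$ is an extension of $K$ by a non-loop $e$, and both have rank $r$, then $\cO(K/C_K)\subseteq\cO(K^+/e)$.
\item[(B$_r$)] If $K$ has rank $r$, then $\cO(K)$ is an order ideal.
\end{enumerate}
For $r=0$ there is nothing to prove.

We start with (A$_r$), and write $C=C_K$. If $e$ is parallel to the elements of $C$, then $K/C$ and $K^+/e$ agree up to loops and we are done. Otherwise $r\geq2$. Let $e_i$ be the first element of $C$, and put $L=K/C$ and $L^+=K^+/C$. Then $e$ is a non-loop of $L^+$, and $e_i$ is the first non-loop of $K^+/e$. So \eqref{eq:layers} gives
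\begin{equation}\label{eq:slab}
\cO(K^+/e)\supseteq\{x_{r-1}^av:\ 0\leq a<m_i,\ v\in\cO(L^+/e)\}.
\end{equation}
Now let $x_{r-1}^av\in\cO(L)$, with $v$ not divisible by $x_{r-1}$. All non-loops of $L$ come after $e_i$, so
\[
a<m(L)\leq m_{i+1}+\cdots+m_n\leq m_i.
\]
By (B$_{r-1}$) we have $v\in\cO(L)$, hence $v\in\cO(L/C_L)$. By (A$_{r-1}$) it follows that $v\in\cO(L^+/e)$. Together with \eqref{eq:slab}, this proves (A$_r$).

For (B$_r$) we use induction on the number of elements. The first part of \eqref{eq:layers} is an order ideal by (B$_{r-1}$). If the second part is present, put $K'=K\setminus C$, so that $\cO(K')$ is an order ideal by induction. It remains to check that $v\in\cO(K/C)$ whenever $x_r^av\in\cO(K')$ and $v$ is not divisible by $x_r$. Such a $v$ lies in $\cO(K'/C_{K'})$. Applying (A$_r$) to the extension of $K'$ by one element of $C$ gives $\cO(K'/C_{K'})\subseteq\cO(K/C)$, as required.
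\end{proof}

\section{Matroids with a long series class}\label{sec:long}
Let $M$ have rank $k$ and no loops or coloops, and suppose that it has a series class $C$ of size $\sigma>k/2+1$. Then $M\setminus C$ has rank $\lambda=k-\sigma+1<k/2$.

\begin{remark}
By Lemma~\ref{lem:series}, such a matroid satisfies
\[
h_\lambda=h_{\lambda+1}=\cdots=h_{k-\lambda}.
\]
Every pure $O$-sequence of degree $k$ satisfies Hibi's inequality $h_\lambda\leq h_{k-\lambda}$ \cite{Hib89}, so here that inequality is an equality. This explains the bound $k/2+1$ in Theorem~\ref{thm:main1}: beyond it, errors can no longer be corrected in every direction. It also shows that, with finitely many exceptions in each rank, a counterexample without loops or coloops must attain equality in one of Hibi's inequalities.
\end{remark}

When $\lambda$ is small, the order ideal can be written down directly.

\begin{proposition}\label{prop:smalllambda}
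If $\lambda\leq2$, then $M$ satisfies Stanley's conjecture.
\end{proposition}
\begin{proof}
Stanley's conjecture holds in rank at most two (see \cite{HSZ13,DKK12}). So there is a pure order ideal $\cO_1$ of degree $\lambda$ counted by $h_{M\setminus C}$. Let $x$ be a new variable and put
\[
\cO=\{x^av:\ 0\leq a<\sigma,\ v\in\cO_1\}.
\]
This order ideal is pure of degree $k$. If $C$ is a circuit, it is counted by $h_M$.

Otherwise $M/C$ has rank $\lambda-1$, and we must account for the last term of \eqref{eq:series}. If $\lambda=1$, adjoin $x^\sigma$. If $\lambda=2$, then $h_{M/C}=1+bt$ with $1\leq b\leq|E\setminus C|-1$, where $E$ is the ground set of $M$. Since $\cO_1$ has $|E\setminus C|-2$ variables, we can choose $b$ distinct variables $z_1,\ldots,z_b$ from among $x$ and those of $\cO_1$. Adjoin $x^\sigma$ and $x^\sigma z_1,\ldots,x^\sigma z_b$. In both cases we obtain a pure order ideal of degree $k$ counted by $h_M$.
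\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
If $k\leq6$, then $\lambda<k/2$ forces $\lambda\leq2$. Hence Proposition~\ref{prop:smalllambda} covers every matroid with a series class of more than $k/2+1$ elements. Theorem~\ref{thm:main1} covers all but finitely many of the others.
\end{proof}

\end{document}
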